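# Static structure factors for a spin-1 Bose gas to all orders in the gas parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the density and spin density static structure factors of a uniform spin-1 Bose gas without assuming that it is weakly interacting. The only small parameter is the ratio $\delta$ of the spin and thermal energies to $Mc^2$, where $M$ is the atomic mass and $c$ the speed of sound. Up to relative corrections of order $\delta$, the structure factors are closed expressions in three properties of the spinless fluid. They hold at all momenta, in all four magnetic phases, and at any magnetization. In a dilute gas they reduce the error of Bogoliubov theory by a factor $\delta$. We also calculate the two-magnon terms that dominate in the cases where Bogoliubov theory fails qualitatively.

## I. Introduction

A spin-1 Bose gas in a magnetic field has ferromagnetic (F), polar (P), antiferromagnetic (AF) and broken-axisymmetric (BA) phases [1,2]. Their fluctuations are characterized by the static structure factors of the total density and the three spin densities. Symes, Baillie and Blakie [3] calculated these in Bogoliubov theory and gave their small and large momentum limits analytically. In the BA phase their formulas are for zero axial magnetization.

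In this paper we remove the assumption of weak interactions. We expand about the exact ground state of the spin-independent Hamiltonian, using the fact that spin-dependent energies are small in $^{87}$Rb and $^{23}$Na. The main result, Eqs. (10)–(13), gives the structure factors at every wave number in terms of

- the structure factor $S_0(k)$ of the spinless fluid,
- the effective mass $M_*$ of a tagged atom in that fluid,
- a spin interaction energy $s$, fixed by its pair correlations.

The result contains Bogoliubov theory as its dilute limit, and we evaluate it explicitly in each phase.

Three predictions of Ref. [3] change qualitatively. The axial spin structure factor of the P phase is not zero. The density and axial spin structure factors of the F phase differ at $T>0$. In the BA phase at $T>0$, the structure factor along the transverse magnetization diverges as $T^2/k$.

Later work on spin-1 structure factors treated finite cells, Bragg spectra and thermal states, still within Bogoliubov theory [4]. Beyond that theory, the first corrections are known for the energy and sound speed [5] and for the magnon mass in the F and P phases [6]. The relation of that mass to the spin current response is also known [7]. For binary mixtures, the small-$k$ spin structure factor has been related to the susceptibility and superfluid drag [8]. Expansions about a spin-symmetric fluid have been used in one dimension [9] and for bosons on a sphere [10]. We also use the effective Lagrangian method of Ref. [11] and the Goldstone-mode mechanism of Ref. [12]. To our knowledge, the spin-1 structure factors have not previously been obtained at arbitrary coupling.

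Section II introduces the system and its effective description. Section III derives the general formula. Section IV applies it to the four phases, with limits collected in Table I, and Sec. V concludes. The appendices contain the error estimates, the dilute-gas constants and two independent checks.

## II. System

### A. Hamiltonian

We consider $N$ spin-1 bosons at density $n$ in three dimensions, with $H=H_0+H_1$ and

$$
H_0=\sum_j\frac{\boldsymbol\pi_j^2}{2M}+\sum_{i<j}U_0(r_{ij}),\qquad
H_1=\sum_j Z_j+\sum_{i<j}U_1(r_{ij})\,\mathbf F_i\cdot\mathbf F_j. \tag{1}
$$

Here $\boldsymbol\pi_j$ is a momentum, $\mathbf F$ denotes the spin-1 matrices and $Z=-pF_z+qF_z^2$. We take $p\ge0$. Both potentials have short range, and the repulsion $U_0$ may be strong. For contact interactions they correspond to the usual couplings $c_0=4\pi\hbar^2a/M$ and $c_1$.

We call the system of spinless bosons with Hamiltonian $H_0$ the scalar fluid. It has ground state $\Psi_0$, energy $E_0$, energy density $e_0(n)$, sound speed $c$, pair distribution $g_2(r)$ and zero-temperature structure factor $S_0(k)$. We assume that it is a homogeneous superfluid and that $M_*$, defined below, is finite.

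### B. Exact properties of the spin-independent system

The ground states of $H_0$ are products of $\Psi_0$ with symmetric spin states [13]. They are spanned by $|\xi\rangle=\Psi_0\otimes\xi^{\otimes N}$, where $\xi$ is a unit spinor. For a Hermitian $3\times3$ matrix $W$, define

$$
\bar w=\xi^\dagger W\xi,\qquad V_w=\xi^\dagger W^2\xi-\bar w^2 .
$$

In $|\xi\rangle$ the spins are independent of the positions, and $\langle W_iW_j\rangle=\bar w^2+\delta_{ij}V_w$. This has three consequences, each exact in $U_0$.

First, the structure factor of the density associated with $W$ is

$$
S_w(k)=V_w+\bar w^2S_0(k). \tag{2}
$$

Second, the spin-dependent energy per atom is

$$
h(\xi)=\xi^\dagger Z\xi+\frac s2\,|\xi^\dagger\mathbf F\xi|^2,\qquad s=n\int d^3r\,U_1(r)g_2(r). \tag{3}
$$

Third, consider the twist $\boldsymbol\pi_j\to\boldsymbol\pi_j+\hbar\mathbf K W_j$ in $H_0$. The total momentum annihilates $\Psi_0$, so in second-order perturbation theory only the $\delta_{ij}V_w$ part of $\langle W_iW_j\rangle$ contributes. Adding the term quadratic in $\mathbf K$ gives

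$$
\frac{\Delta E}{N}=\frac{\hbar^2K^2}{2}\left(\frac{\bar w^2}{M}+\frac{V_w}{M_*}\right),\qquad
\frac1{M_*}=\frac1M-\frac{2}{3M^2}\Big\langle\boldsymbol\pi_1\cdot\frac1{H_0-E_0}\boldsymbol\pi_1\Big\rangle. \tag{4}
$$

Thus $M_*$ is the effective mass of one distinguishable atom in the scalar fluid. We write $\epsilon_k=\hbar^2k^2/2M$ and $\epsilon^*=\hbar^2k^2/2M_*$.

### C. Effective description of the system

Our expansion parameter is

$$
\delta=\max(|s|,\,p,\,|q|,\,k_BT)/Mc^2, \tag{5}
$$

with $p/s$ and $q/s$ fixed in the interior of a phase. The slow variables are the density and a unit spinor field $\zeta$, which includes the superfluid phase.

The $U(3)$ symmetry of $H_0$ allows one term with a time derivative of $\zeta$ and two terms with two gradients [11]. Together with the potential terms, these give

$$
\mathcal L=i\hbar n\,\zeta^\dagger\partial_t\zeta-\frac{\hbar^2n}{2M}|\zeta^\dagger\nabla\zeta|^2-\frac{\hbar^2n}{2M_*}\left(|\nabla\zeta|^2-|\zeta^\dagger\nabla\zeta|^2\right)-e_0(n)-nh(\zeta). \tag{6}
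$$

Every coefficient is fixed exactly. The first follows because the Noether densities must be $n\zeta^\dagger W\zeta$. The next two follow by inserting $\zeta=e^{i\mathbf K\cdot\mathbf xW}\xi$ and comparing with Eq. (4). The last term is Eq. (3). Appendix A estimates what has been omitted.

#### 1. Order parameter and phase diagram

The function $h$ is the mean-field spin energy with $c_1n$ replaced by $s$, so its minimizers are the known F, P, AF and BA spinors [2]. Each can be chosen real, so that $\mathbf m=\xi^T\mathbf F\xi$ has $m_y=0$. Stationarity reads

$$
L\xi=0,\qquad L=Z+s\,\mathbf m\cdot\mathbf F-\mu_s, \tag{7}
$$

where $\mu_s$ is a Lagrange multiplier.

#### 2. Excitations

Write $\zeta=e^{i\Theta}(\sqrt{1-\varphi^\dagger\varphi}\,\xi+\varphi)$ with $\xi^T\varphi=0$. Define real three-component fields by

$$
X+iP=\left(\frac{\delta n}{\sqrt{2n}}+i\sqrt{2n}\,\Theta\right)\xi+\sqrt{2n}\,\varphi .
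$$

The first term of Eq. (6) makes $X$ and $P$ canonically conjugate. The second-order part of $h$ is $\varphi^\dagger L\varphi+2s\sum_\alpha(\mathrm{Re}\,\xi^TF_\alpha\varphi)^2$. The quadratic Hamiltonian is therefore $\frac12\sum_{\mathbf k}(X^\dagger AX+P^\dagger BP)$, with

$$
\begin{aligned}
A&=\frac{\epsilon_k}{S_0(k)^2}\,\xi\xi^T+\epsilon^*\Pi+L+2s\sum_{\alpha=x,z}(F_\alpha\xi)(F_\alpha\xi)^T,\\
B&=\epsilon_k\,\xi\xi^T+\epsilon^*\Pi+L+2s\,yy^T .
\end{aligned} \tag{8}
$$

Here $\Pi=1-\xi\xi^T$, and $y=iF_y\xi$ is real and orthogonal to $\xi$.

Two choices have been made in writing $A$. Equation (6) gives $2Mc^2$ for the first coefficient, which is the $k\to0$ limit of $\epsilon_k/S_0^2$. Keeping the full function ensures that Eq. (2) is reproduced at every $k$. Also, the entries of the last term along $\xi$ are written as if $s\propto n$. This is exact in the dilute limit, and we show below that these entries matter only at order $\delta$.

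## III. Fluctuations

### A. Observable

For $W\in\{1,F_x,F_y,F_z\}$ let $\hat w_{\mathbf k}=\sum_jW_je^{-i\mathbf k\cdot\mathbf x_j}$. The static structure factor at $\mathbf k\ne0$ is $S_w=\langle\hat w_{\mathbf k}\hat w_{-\mathbf k}\rangle/N$. We denote the four cases by $S_n,S_x,S_y,S_z$.

To linear order, the fluctuation of $n\zeta^\dagger W\zeta$ is $\sqrt{2n}\,(W\xi)^TX$ for the three real matrices. For $F_y$ it is $-\sqrt{2n}\,y^TP$.

### B. Static structure factor

Let $\mathrm{ct}(E)=\coth(E/2k_BT)$ and $G(E^2)=\mathrm{ct}(E)/E$. Integrating out $P$ and summing over Matsubara frequencies gives

$$
C_X\equiv2\langle XX^\dagger\rangle=2k_BT\sum_\omega\left(A+\hbar^2\omega^2B^{-1}\right)^{-1}=G(BA)\,B. \tag{9}
$$

In the same way, $C_P=G(AB)\,A$. Our main result is

$$
\boxed{\;S_w=(W\xi)^TC_X(W\xi)\quad(W=1,F_x,F_z),\qquad S_y=y^TC_P\,y .\;} \tag{10}
$$

**Equation (10) has relative error $O(\delta)$ at all $k$ and at any strength of $U_0$, apart from the two-magnon terms identified in Sec. III C.**

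In a dilute gas, let $\gamma=\sqrt{na^3/\pi}$. As $\gamma\to0$ we have $M_*=M$, $s=c_1n$ and $\epsilon_k/S_0^2=\epsilon_k+2c_0n$. Equation (8) is then the Bogoliubov Hamiltonian for any $c_1/c_0$. Every omitted term thus carries a factor $\gamma$, and the error is $O(\gamma\delta)$. The error of Bogoliubov theory is $O(\gamma)$.

To relative accuracy $\delta$, the formula can be simplified further. The matrix $B$ does not couple $\xi$ to the two-dimensional magnon space orthogonal to it. In $A$, the $\xi\xi$ entry is at least of order $Mc^2$, the mixed entries are $O(s)$, and the magnon block has eigenvalues at least of order $|s|$.

Eliminating either block in Eq. (9) therefore changes the other by a relative amount $s^2/(|s|Mc^2)=O(\delta)$. The mixed block of the inverse is the magnon block multiplied by $O(s/Mc^2)$. Hence

$$
S_n=S_0\,\mathrm{ct}(\epsilon_k/S_0),\qquad S_w=\bar w^2S_n+S_w^{\rm m}, \tag{11}
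$$

where $S^{\rm m}_w$ is Eq. (10) restricted to the magnon space. From now on $A$ and $B$ denote their $2\times2$ magnon blocks.

The magnon energies obey $E_1^2+E_2^2=\mathrm{tr}\,AB$ and $E_1^2E_2^2=\det A\det B$. With $x_w=\Pi W\xi$, define

$$
\beta_w=x_w^TBx_w,\quad\chi_w=x_w^TA^{-1}x_w;\qquad \beta_y=y^TAy,\quad\chi_y=y^TB^{-1}y. \tag{12}
$$

The spectral decomposition of $BA$ gives $S^{\rm m}_w=\sum_\nu z_\nu G(E_\nu^2)$, where $\sum_\nu z_\nu=\beta_w$ and $\sum_\nu z_\nu/E_\nu^2=\chi_w$. Solving for the two weights yields

$$
S^{\rm m}_w=\frac{E_1(E_2^2\chi_w-\beta_w)\,\mathrm{ct}(E_1)+E_2(\beta_w-E_1^2\chi_w)\,\mathrm{ct}(E_2)}{E_2^2-E_1^2}
\;\xrightarrow{\;T=0\;}\;\frac{\beta_w+E_1E_2\chi_w}{E_1+E_2}. \tag{13}
$$

### C. Two-magnon terms

Terms quadratic in $\varphi$ contribute at order $\delta^{3/2}$, and they matter in only two situations. One is the infrared enhancement of $S_x$ in the BA phase, treated in Sec. IV D.

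The other occurs when $\xi$ is an eigenvector of the spin matrix $W$, so that $S_w^{\rm m}=0$. The magnon part of the density is then $n\varphi^\dagger\widetilde W\varphi$, with $\widetilde W=\Pi(W-\bar w)\Pi$. To leading order, Wick's theorem gives the additional term

$$
S_w^{(2)}=\frac1n\int_l\mathrm{tr}\left[\widetilde W\mathcal N\widetilde W(1+\mathcal N')+\widetilde W\mathcal M\widetilde W^T\mathcal M'\right]. \tag{14}
$$

Here $\mathcal N=\frac14(C_X+C_P)-\frac12$ and $\mathcal M=\frac14(C_X-C_P)$ are evaluated at $\mathbf l$. A prime means evaluation at $\mathbf l+\mathbf k$, and $\int_l=\int d^3l/(2\pi)^3$.

## IV. Spectra and structure factors

The density structure factor is given by Eq. (11) in every phase, so we discuss only the spin densities. Let $e_{\pm},e_0$ be the sublevel basis and $e_{a,b}=(e_+\pm e_-)/\sqrt2$. Then

$$
F_z=e_ae_b^T+e_be_a^T,\qquad F_x=e_ae_0^T+e_0e_a^T,\qquad iF_y=e_be_0^T-e_0e_b^T .
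$$

We write $N_\nu$ for the Bose occupation of a mode of energy $E_\nu$.

### A. F phase

#### 1. Order parameter and excitation spectrum

Here $\xi=e_+$. In the basis $(e_0,e_-)$ we find $A=B=\mathrm{diag}(E_1,E_2)$, with $E_1=\epsilon^*+p-q$ and $E_2=\epsilon^*+2p-2s$.

#### 2. Fluctuations

Since $x_x=-y=e_0/\sqrt2$ and $\widetilde F_z=-\mathrm{diag}(1,2)$,

$$
S_x=S_y=\tfrac12\mathrm{ct}(E_1),\qquad
S_z=S_n+\frac1n\int_l\left[N_1(1+N_1')+4N_2(1+N_2')\right]. \tag{15}
$$

At $k\to0$ the integral is

$$
S_z^{(2)}(0)=\frac1n\left(\frac{M_*k_BT}{2\pi\hbar^2}\right)^{3/2}\left[\mathrm{Li}_{1/2}\big(e^{-(p-q)/k_BT}\big)+4\,\mathrm{Li}_{1/2}\big(e^{-2(p-s)/k_BT}\big)\right]. \tag{16}
$$

### B. P phase

#### 1. Order parameter and excitation spectrum

Here $\xi=e_0$, $x_x=e_a$ and $y=e_b$. The magnon blocks are

$$
A=\epsilon^*+q-pF_z+2s\,e_ae_a^T,\qquad B=\epsilon^*+q-pF_z+2s\,e_be_b^T .
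$$

The energies are $E_{1,2}=E\mp p$, with $E^2=(\epsilon^*+q)(\epsilon^*+q+2s)$.

#### 2. Fluctuations in $f_x$ and $f_y$

Both components have $\beta=\epsilon^*+q$ and $\chi=\beta/E_1E_2$, so

$$
S_x=S_y=\frac12\sqrt{\frac{\epsilon^*+q}{\epsilon^*+q+2s}}\,\left[\mathrm{ct}(E_1)+\mathrm{ct}(E_2)\right]. \tag{17}
$$

#### 3. Fluctuations in $f_z$

The $m_F=\pm1$ modes are diagonalized by a squeezing angle $\theta$ with $e^{4\theta}=(\epsilon^*+q+2s)/(\epsilon^*+q)$. Equation (14) becomes

$$
S_z=\frac1n\int_l\Big\{\cosh^2(\theta-\theta')\sum_\nu N_\nu(1+N_\nu')+\sinh^2(\theta-\theta')\left[(1+N_1)(1+N_2')+N_1N_2'\right]\Big\}. \tag{18}
$$

At $T=0$ and small $k$ this equals $(k^2/3n)\int_l(d\theta/dl)^2$. Put $\hbar^2k_1^2=2M_*q$ and $\hbar^2k_2^2=2M_*(q+2s)$. Then

$$
\frac{d\theta}{dl}=\frac{l\,(k_1^2-k_2^2)}{2(l^2+k_1^2)(l^2+k_2^2)},\qquad
\int_0^\infty\frac{l^4\,dl}{(l^2+k_1^2)^2(l^2+k_2^2)^2}=\frac{\pi}{4(k_1+k_2)^3}.
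$$

It follows that

$$
S_z\simeq\frac{(k_1-k_2)^2}{96\pi n\,(k_1+k_2)}\,k^2 . \tag{19}
$$

### C. AF phase

#### 1. Order parameter and excitation spectrum

Here $m_z=p/s$. With $\alpha=\sqrt{1-m_z^2}$, the spinor is $\xi=\sqrt{(1+\alpha)/2}\,e_a+\sqrt{(1-\alpha)/2}\,e_b$, and $L=-q\,e_0e_0^T$. In the basis $(x_z/\alpha,e_0)$,

$$
A=\mathrm{diag}(\epsilon^*+2s\alpha^2,\ \Lambda_+),\qquad B=\mathrm{diag}(\epsilon^*,\ \Lambda_-),\qquad\Lambda_\pm=\epsilon^*-q+s(1\pm\alpha).
$$

Thus $E_1^2=\epsilon^*(\epsilon^*+2s\alpha^2)$ and $E_2^2=\Lambda_+\Lambda_-$.

#### 2. Fluctuations

Equations (11) and (13) give

$$
S_z=m_z^2S_n+\alpha^2\frac{\epsilon^*}{E_1}\mathrm{ct}(E_1),\qquad
S_{x,y}=\frac{1\pm\alpha}2\,\frac{E_2}{\Lambda_\pm}\,\mathrm{ct}(E_2). \tag{20}
$$

At $p=0$ we have $F_y\xi=0$, and $S_y$ is given by Eq. (14). At $T=0$ it equals $n^{-1}\int_l\sinh^2(\theta_1-\theta_2')$, where $e^{4\theta_\nu}=A_{\nu\nu}/B_{\nu\nu}$.

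### D. BA phase

#### 1. Order parameter and excitation spectrum

This phase has $s<0$, and we treat arbitrary $p$. Define

$$
t=p/q,\qquad\tilde q=q/2|s|,\qquad u=\tilde q(1-t^2),\qquad\rho_\pm=\sqrt{(1\pm u)/2},
$$

$$
\lambda_1=1+\tilde q(1+t^2),\qquad\lambda_2=1+2\tilde qt^2,\qquad\lambda_3=1-\tilde q+3\tilde qt^2 .
$$

The phase occupies $q>p$, $u<1$. Let $\tau=t/\rho_+$ and $\kappa=\sqrt{1-\rho_-^2\tau^2}$. The spinor of Ref. [14] can be written as

$$
\xi=\rho_-e_a+\rho_+d,\qquad d=\rho_-\tau\,e_b+\kappa\,e_0 .
$$

Its magnetization is $m_z=t(1-u)$ and $m_x^2=(1-u)(1-t^2)\lambda_1$. Since $Z\xi=2|s|u\rho_-e_a$ and $\mathbf m\cdot\mathbf F=2\rho_+\rho_-(e_ad^T+de_a^T)$, Eq. (7) holds with $\mu_s=-|s|(1-u)$.

For the magnon space we use the basis $(\kappa e_b-\rho_-\tau e_0,\ \rho_+e_a-\rho_-d)$. In it,

$$
x_z=\rho_-(\kappa,\,u\tau),\qquad x_x=(-\rho_-^2\tau,\,u\kappa),\qquad y=(\rho_+,\,0),
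$$

$$
L=\begin{pmatrix}q\kappa^2+|s|(1-u)&-q\kappa\tau\\-q\kappa\tau&q\kappa^2/u\end{pmatrix}.
$$

Using the identity $q(\kappa^2/u-\tau^2)=2|s|$, Eq. (8) becomes

$$
A=\epsilon^*+\begin{pmatrix}q\kappa^2&-q\kappa\tau\\-q\kappa\tau&q\tau^2+2|s|(1-u^2)\end{pmatrix},\qquad
B=\epsilon^*+q\begin{pmatrix}u\tau^2&-\kappa\tau\\-\kappa\tau&\kappa^2/u\end{pmatrix}. \tag{21}
$$

With $\Gamma=q(1+t^2)+2|s|(1-u^2)$, the spectrum follows from

$$
\begin{aligned}
D_A&\equiv\det A=\epsilon^{*2}+\Gamma\epsilon^*+2|s|q\,m_x^2,\\
D_B&\equiv\det B=\epsilon^*(\epsilon^*+2|s|\lambda_2),\\
\mathrm{tr}\,AB&=2\epsilon^{*2}+(\Gamma+2|s|\lambda_2)\epsilon^*+4s^2\lambda_1\lambda_3 .
\end{aligned} \tag{22}
$$

The upper branch has gap $2|s|\sqrt{\lambda_1\lambda_3}$. The lower branch has $E_1^2\simeq2qV_z\epsilon^*/\lambda_3$ at small $k$.

#### 2. Fluctuations at all momenta

The single-atom variances are

$$
V_x=1-\tfrac12t^2(1-u)-m_x^2,\qquad V_y=\tfrac12(1+u),\qquad V_z=\tfrac12(1-u)(1-t^2)\lambda_2 .
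$$

Inserting Eq. (21) into Eq. (12) gives

$$
\begin{aligned}
\beta_x&=\epsilon^*V_x+qu,&\chi_x&=\frac{\epsilon^*V_x+q[u-t^2(1-u)]^2+|s|(1-u)m_z^2}{D_A},\\
\beta_y&=\epsilon^*V_y+|s|u\lambda_1,&\chi_y&=\frac{\epsilon^*V_y+|s|\lambda_1}{D_B},\\
\beta_z&=\epsilon^*V_z,&\chi_z&=\frac{\epsilon^*V_z+|s|\lambda_3m_x^2}{D_A}.
\end{aligned} \tag{23}
$$

Together with Eqs. (11), (13) and (22), these give the three spin structure factors in closed form.

#### 3. Divergence of $S_x$ at finite temperature

At long wavelengths $\zeta=e^{i\Theta}e^{-i\Phi F_z}\xi$, so that $f_x=nm_x\cos\Phi$. The gradient energy in Eq. (6) is

$$
\frac{\hbar^2n}{2M}(\nabla\Theta-m_z\nabla\Phi)^2+\frac{\hbar^2nV_z}{2M_*}(\nabla\Phi)^2 .
$$

Equipartition gives $\langle\Phi(\mathbf r)\Phi(0)\rangle=\ell/4\pi r$, with $\ell=M_*k_BT/\hbar^2nV_z$. The term $-nm_x\Phi^2/2$ in $f_x$ therefore contributes $\frac12n^2m_x^2(\ell/4\pi r)^2$ to the correlation function. The Fourier transform of $(4\pi r)^{-2}$ is $1/8k$, so

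$$
S_x^{(2)}\simeq\frac{m_x^2}{16\,nk}\left(\frac{M_*k_BT}{\hbar^2V_z}\right)^2 . \tag{24}
$$

This is the mechanism of Ref. [12], with the coefficient now fixed by the scalar fluid. It must be added to Eq. (11), and it dominates as $k\to0$ at any $T>0$.

**Table I.** Small and large momentum limits. The symbols $E_\nu$ and $\Lambda_\pm$ are evaluated at $k=0$, and $n_\pm$ are the sublevel densities.

| Phase | Observable | $k\to0$, $T=0$ | $k\to0$, $T>0$ | $k\to\infty$ |
|---|---|---|---|---|
| All | $n$ | $\hbar k/2Mc$ | $k_BT/Mc^2$ | $1$ |
| F | $f_z$ | $\hbar k/2Mc$ | $k_BT/Mc^2$ + Eq. (16) | $1$ |
| F | $f_x,f_y$ | $\frac12$ | $\frac12\mathrm{ct}(p-q)$ | $\frac12$ |
| P | $f_z$ | Eq. (19) | $\frac1n\int_l\sum_\nu N_\nu(1+N_\nu)$ | $(n_++n_-)/n$ |
| P | $f_x,f_y$ | $\sqrt{\frac q{q+2s}}$ | $\sqrt{\frac q{q+2s}}\,\frac{\mathrm{ct}(E_1)+\mathrm{ct}(E_2)}2$ | $1$ |
| AF | $f_z$ | $\alpha\sqrt{\frac{\epsilon^*}{2s}}+\frac{m_z^2\hbar k}{2Mc}$ | $k_BT/s$ | $1$ |
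| AF | $f_x,f_y$ | $\frac{(1\pm\alpha)E_2}{2\Lambda_\pm}$ | $\frac{(1\pm\alpha)E_2}{2\Lambda_\pm}\mathrm{ct}(E_2)$ | $\frac{1\pm\alpha}2$ |
| BA | $f_x$ | $\tilde qu/\sqrt{\lambda_1\lambda_3}$ | Eq. (24) | $1-\frac{t^2(1-u)}2$ |
| BA | $f_y$ | $m_x^2\sqrt{\frac q{8\lambda_3V_z\epsilon^*}}$ | $\frac{\lambda_1k_BT}{\lambda_2\epsilon^*}$ | $\frac{1+u}2$ |
| BA | $f_z$ | $\sqrt{\frac{\lambda_3V_z\epsilon^*}{2q}}+\frac{m_z^2\hbar k}{2Mc}$ | $\lambda_3k_BT/q$ | $\frac{(1-u)(1+t^2)}2$ |

## V. Discussion and Conclusions

We have expressed the static structure factors of a spin-1 gas through $S_0(k)$, $M_*$ and $s$, with no expansion in the spin-independent interaction. Setting $M_*=M$ and $s=c_1n$ in Table I, and $t=0$ in the BA phase, recovers the table of Ref. [3]. The differences are the two-magnon terms and terms of order $c_1/c_0$. The latter are retained by Eq. (10).

In a dilute gas, Appendix B gives

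$$
s=c_1n\left(1+\tfrac{64}3\gamma\right),\qquad\frac M{M_*}=1-\tfrac{64}{45}\gamma,\qquad c=\sqrt{\frac{c_0n}M}\,(1+8\gamma). \tag{25}
$$

Inserting these into Table I gives the first correction to Bogoliubov theory in every phase. For example, the slope of $S_z$ in the unmagnetized AF phase is multiplied by $1-\frac{512}{45}\gamma$. For $^{87}$Rb with $a=5.3$ nm and $n=3\times10^{14}\,\mathrm{cm}^{-3}$, $s$ differs from $c_1n$ by 8%, whereas $|c_1|/c_0\approx0.5\%$. At stronger coupling, the three inputs can be taken from calculations or measurements on the scalar fluid.

Equations (2)–(4) are exact. The remaining results are the leading terms of an effective-theory expansion, whose errors are determined by power counting and not by mathematically rigorous bounds. The expansion is not uniform at phase boundaries and does not reach temperatures of order $Mc^2/k_B$. When $|c_1|\sim c_0$, Eq. (10) is only as accurate as Bogoliubov theory.

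## Appendix A: Size of the omitted terms

Let $\hbar k_\delta=\sqrt{M_*Mc^2\delta}$. There are four kinds of correction.

**Local terms.** For magnons with $k\lesssim k_\delta$, count $\nabla\sim\delta^{1/2}$ and $\partial_t\sim H_1\sim\delta$. All magnon terms in Eq. (6) are then of order $\delta$. Parity excludes odd numbers of gradients, so any further term is at least of order $\delta^2$. The same counting gives relative corrections $O(\delta)$ to the densities $n\zeta^\dagger W\zeta$.

These terms preserve the symmetries of $H$ and cannot gap a Goldstone mode. The relative error therefore stays $O(\delta)$ as $k\to0$. Linear mixing of a phonon and a magnon is forbidden at $H_1=0$ by the unbroken $U(2)$ symmetry, so it is no larger than the mixing estimated in Sec. III B.

**Anharmonic terms.** Short-wavelength fluctuations are already contained in the exact coefficients of Eq. (6), up to the local terms just counted. Long-wavelength fluctuations give $\langle\varphi^\dagger\varphi\rangle\sim k_\delta^3/n=O(\delta^{3/2})$, and each magnon loop costs this factor.

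The leading phonon vertex is the Doppler coupling $\hbar\mathbf k\cdot\mathbf v$, with $\langle|\mathbf v_l|^2\rangle=\hbar cl/2Mn$. The energy denominator is $\hbar cl$, so the shift is of order $\epsilon_k\int^{k_\delta}d^3l/n$. This is the same factor.

Goldstone angles enter the Lagrangian only through derivatives, so these loops converge in the infrared. For $n$ and $f_z$, conservation makes the corrections at $T=0$ vanish with $k$ at least as fast as the leading term. Anharmonic terms thus matter only if the one-magnon term is absent, or if an observable with nonzero mean depends on a Goldstone angle itself. These are the two cases of Sec. III C.

**High-frequency spectral weight.** The first energy moment of a dynamic spin structure factor is the double commutator $\langle[\hat w_{\mathbf k},[H,\hat w_{-\mathbf k}]]\rangle/2N$. It equals $\epsilon_k\langle W^2\rangle$ plus a term linear in $H_1$. For $k\lesssim k_\delta$, the weight above any fixed fraction of $Mc^2$ is therefore $O(\delta)$. For the conserved density $f_z$ it is $O(k^2)$.

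**Large wave numbers.** At $H_1=0$ and $T=0$, Eq. (10) equals the exact Eq. (2) for every $k$. For $k\gg k_\delta$, the change caused by $H_1$ is $O(s/\epsilon^*)$. Omitted gradients alter this change by a relative amount $\epsilon^*/Mc^2$, and the product is $O(\delta)$. For $\hbar k\gtrsim Mc$ the change is itself $O(\delta)$. The thermal factor in $S_n$ matters only for $\hbar ck\lesssim k_BT$, where a single phonon exhausts the spectrum.

## Appendix B: Constants of the dilute gas

The Lee–Huang–Yang energy density is $e_0=\frac12c_0n^2(1+\frac{128}{15}\gamma)$ [15]. The relation $Mc^2=ne_0''$ gives $c$.

By the Hellmann–Feynman theorem, $ns/2$ is the derivative of $e_0$ under $U_0\to U_0+\lambda U_1$. The channels of total spin 2 and 0 feel $U_0+U_1$ and $U_0-2U_1$, so $c_1=dc_0/d\lambda$ to first order. Hence $s=(2c_1/n)\,\partial e_0/\partial c_0$, which is proportional to Tan's contact [16]. This gives $s$ in Eq. (25).

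For the mass, a tagged atom emits a phonon of energy $E_l=\sqrt{\epsilon_l(\epsilon_l+2c_0n)}$ with squared amplitude $c_0^2n\epsilon_l/E_l$. Equation (4), with the substitution $\epsilon_l=2c_0n\sinh^2z$, gives

$$
1-\frac M{M_*}=\frac43c_0^2n\int_l\frac{\epsilon_l^2}{E_l(\epsilon_l+E_l)^3}=\frac{32}3\gamma\int_0^\infty e^{-3z}\sinh^2z\,dz=\frac{64}{45}\gamma .
$$

This is the known mass enhancement [6].

## Appendix C: Two independent checks

### 1. Sum rules at arbitrary coupling

Consider the P phase at $p=T=0$. Let $I_j$ be the $j$th energy moment, per atom, of the spectrum of $\hat F=\sum_iF_{x,i}$, so that $I_0=S_x(k\to0)$. Hölder's inequality gives

$$
\sqrt{I_1^3/I_3}\;\le\;I_0\;\le\;\sqrt{I_1I_{-1}} .
$$

We have $[H,\hat F]=iq\hat Q$ with $\hat Q=\sum_i\{F_y,F_z\}_i$, and $\hat Q$ commutes with $H_0$. Therefore, exactly,

$$
I_1=q\langle F_y^2-F_z^2\rangle,\qquad I_3=\frac{q^2}{2N}\langle[\hat Q,[H_1,\hat Q]]\rangle .
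$$

To leading order in $\delta$, these can be evaluated in $|\xi\rangle$. Rotating $\xi=e_0$ by $\hat Q$ through an angle $\vartheta$ gives $h=q\sin^2\vartheta+\frac s2\sin^22\vartheta$ and $|m_x|=|\sin2\vartheta|$. Thus $I_1=q$ and $I_3=q^2(q+2s)$. Minimizing $h$ in a weak transverse field gives the susceptibility $2I_{-1}=2/(q+2s)$.

Both bounds then equal $\sqrt{q/(q+2s)}$. This confirms Eq. (17) at $k\to0$ for any $U_0$, without using Eq. (6).

### 2. One-loop calculation at arbitrary $c_1/c_0$

Consider the AF phase at $p=T=0$, with $r=c_1/c_0$. Spin and density decouple by symmetry. Hydrodynamics gives $S_z\simeq(\hbar k/2n)\sqrt{\chi n_s/M}$, where $\chi=\partial f_z/\partial p$ and $n_s$ is the spin superfluid density [8]. Only in this subsection do $E_0,E_1,E_2$ denote the three Bogoliubov energies.

At magnetization $f_z$, the two gapless branches have $E^2=\epsilon(\epsilon+2\nu_\pm)$, where

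$$
\nu_++\nu_-=(c_0+c_1)n,\qquad\nu_+\nu_-=c_0c_1(n^2-f_z^2).
$$

Their zero-point energy density is $(8M^{3/2}/15\pi^2\hbar^3)\sum_\pm\nu_\pm^{5/2}$. The third branch has $E_2^2=(\epsilon-q+c_1n)^2-c_1^2(n^2-f_z^2)$. Expanding the total energy to order $f_z^2$ gives

$$
\frac1\chi=c_1\left[1+\frac{64}3\gamma\,\frac{1-r^{3/2}}{1-r}+\frac{c_1}2\int_l\left(\frac1{E_2}-\frac1{\epsilon_l}\right)\right].
$$

A twist with $W=F_z$ creates one quasiparticle in each gapless branch. Second-order perturbation theory gives

$$
\begin{aligned}
n_s&=n_++n_--\frac13\int_l\frac{\epsilon_l(E_0-E_1)^2}{E_0E_1(E_0+E_1)}\\
&=n_++n_--\frac{64}{45}\gamma n\left[5(1+r^{3/2})-4\,\frac{1-r^{5/2}}{1-r}\right].
\end{aligned}
$$

The integral is the drag term known from binary mixtures [8]. At fixed $q/c_1n$, the $E_2$ integral and the $m_F=0$ depletion contribute $O(\gamma r^{3/2})$. Hence

$$
S_z\simeq\sqrt{\frac{\epsilon_k}{2c_1n}}\left[1-\frac{512}{45}\gamma-\frac{352}{45}\gamma r+O(\gamma r^{3/2})\right].
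$$

The first correction agrees with Eqs. (20) and (25). The second is of order $\gamma\delta$, with no term in $\gamma\sqrt\delta$, as predicted in Sec. III B.
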